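\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}^{2,\,2}}
\newcommand{\VV}{\mathcal{V}^{1,\,2}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\| #1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary Navier-Stokes equations with large forces]
{Stationary Navier-Stokes equations with large critically singular forces:
endpoint existence and the limits of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be either the Sobolev multiplier space $\VV(\RR^n)$ or the Morrey space $\MM(\RR^n)$, $n\geq 3$. We prove that the stationary Navier-Stokes equations have a distributional solution in $X$ for every force $F$ with $(-\Delta)^{-1}F\in X$, with a linear bound and no smallness assumption. Phan and Phuc had obtained this for small forces in $\VV$. The space $\MM$ is the largest critical space of locally square integrable functions, and we determine exactly which forces admit a solution in it. We also show that no solution is isolated in $\MM$, and that $\VV$ is the largest solid critical space in which small solutions depend on the force in a Lipschitz manner.
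\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solvability in scale-invariant spaces of the stationary Navier-Stokes system in $\RR^n$, $n\geq3$:
\begin{equation}\label{NS}
\left\{\begin{array}{rcl}
-\Delta U+\nabla\cdot(U\otimes U)+\nabla P&=&F,\\
\nabla\cdot U&=&0.
\end{array}\right.
\end{equation}
The force $F$ is a given distribution. A \emph{solution} is a vector field $U\in L^2_{\rm loc}(\RR^n)$ that satisfies \eqref{NS} in the sense of distributions for some $P$.

We begin with what is known. Call a Banach space continuously embedded in $L^2_{\rm loc}$ \emph{critical} if its norm is invariant under translations and under the scaling $f\mapsto\lambda f(\lambda\cdot)$, $\lambda>0$. The main examples are the Morrey spaces $\mathcal M^{p,\,p}$, $2\le p\le n$, and the multiplier space $\VV$, with norms
$$\norm{f}_{\mathcal M^{p,\,p}}=\sup_{B_t(y)}\Big(t^{p-n}\int_{B_t(y)}|f|^p\Big)^{1/p},\qquad
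\norm{f}_{\VV}=\sup_{0\neq\varphi\in C_0^\infty}\frac{\norm{\varphi f}_{L^2}}{\norm{\nabla\varphi}_{L^2}}.$$
For $2<p<n$ one has
$$L^n\subset L^{n,\infty}\subset\mathcal M^{p,\,p}\subset\VV\subset\MM,$$
and every critical space is contained in $\MM$ (see \cite{Me}).

H. Kozono and M. Yamazaki \cite{KY} solved \eqref{NS} when $(-\Delta)^{-1}F$ is small in $\mathcal M^{p,\,p}$, $p>2$. T. V. Phan and N. C. Phuc \cite{PP} did so when it is small in $\VV$, and proposed $\VV$ as the best space for the problem. The later well-posedness theory in the Besov spaces $\dot B^{n/p-1}_{p,q}$, $p<n$, takes place inside $L^{n,\infty}$; see \cite{KKS}, and see \cite{Ts, LYZ} for ill-posedness when $p\geq n$. The endpoint $\MM$ is out of reach of the fixed point method, since the second Picard iterate need not be locally square integrable \cite{BBIS, PP}. Large forces have been treated under additional hypotheses, such as $F\in\dot H^{-1}$ in Leray's theory, or homogeneity and regularity away from the origin in dimensions $n\geq4$ (see \cite{GLWX} and the references there).

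Our first result removes the smallness assumption from the existence theorem of \cite{PP} and extends it to the endpoint.

\begin{theorem}\label{exist}
Let $n\geq3$, and let $X$ be $\MM$ or $\VV$. System \eqref{NS} has a solution in $X$ if and only if
\begin{equation}\label{force}
F=-\Delta V+\nabla\cdot G+\nabla q
\end{equation}
for a vector field $V\in X$, a symmetric matrix field $G$ with $|G|^{1/2}\in X$, and a distribution $q$. In that case there is a solution with
$$\norm{U}_X\leq C(n)\big(\norm{V}_X+\Vert|G|^{1/2}\Vert_X\big).$$
In particular, every $F$ with $(-\Delta)^{-1}F\in X$, whatever its size, admits a solution such that
$$\norm{U}_X\le C(n)\Vert(-\Delta)^{-1}F\Vert_X.$$
\end{theorem}

This class of forces cannot be enlarged: if \eqref{NS} has a solution in any critical space, then \eqref{force} holds with $X=\MM$. The second result shows that uniqueness does not extend along with existence.

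\begin{theorem}\label{nonunique}
Let $U\in\MM$ be a solution of \eqref{NS}, let $D$ be an open ball, and let $\epsilon>0$. There is a solution $\widetilde U\neq U$, with the same force, such that
$$\widetilde U=U\ \text{ outside }D,\qquad \Vert\widetilde U-U\Vert_{\MM}<\epsilon.$$
If $U\in\VV$, one can also arrange that $\Vert\widetilde U-U\Vert_{\VV}\leq C(n)$. If $U=0$, one can moreover take $\widetilde U$ in the closure of $C_0^\infty$ in $\MM$.
\end{theorem}

Thus each force in Theorem \ref{exist} has infinitely many solutions in $X$. In the uniqueness statement of \cite{PP}, smallness of the solution in $\VV$ can be neither dropped nor replaced by smallness in $\MM$, even for $F=0$. There is also a consequence for the Cauchy problem.

\begin{corollary}\label{cauchy}
For every $\epsilon>0$ there is a compactly supported divergence-free datum for which the unforced non-stationary Navier-Stokes equations have two distinct mild solutions in $C([0,\infty);\MM)$, both of norm less than $\epsilon$ at all times.
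\end{corollary}

Our last result says where well-posedness stops. Call a critical space $Y$ \emph{solid} if it contains the indicator function of the unit ball and
\begin{equation}\label{fatou}
|f|\leq\liminf_k|f_k|\ \text{ a.e.}\quad\Longrightarrow\quad\norm{f}_Y\leq\liminf_k\norm{f_k}_Y,
\end{equation}
the norm being $+\infty$ outside $Y$. All the spaces in the chain above are solid. Consider the following property.
\begin{itemize}
\item[(L)] There are $\delta,K>0$ such that $\norm{U-U'}_Y\leq K\norm{V-V'}_Y$ whenever $U,U'$ solve \eqref{NS} with forces $-\Delta V,-\Delta V'$, and $U,U',V,V'$ have norm at most $\delta$ in $Y$.
\end{itemize}

\begin{theorem}\label{maximal}
The space $\VV$ has property {\rm (L)}, and every solid critical space with property {\rm (L)} is continuously embedded in $\VV$.
\end{theorem}

In \cite[Remark 3.2]{PP} such maximality is shown, following \cite{KV}, for the positive scalar model $(u,v)\mapsto{\bf I}_1*(uv)$. Theorem \ref{maximal} gives it for the Navier-Stokes system itself, where cancellations have to be ruled out.

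\begin{remark}
{\rm (i)} Solidity cannot be omitted from Theorem \ref{maximal}. The shear flows $g(x_1,x_2)e_3$, $g\in L^2(\RR^2)$, form a critical space on which the nonlinearity vanishes, and they belong to $\VV$ only when $g=0$. We do not know whether Lipschitz dependence in {\rm (L)} can be weakened to continuous dependence.

{\rm (ii)} We claim no smoothness, energy inequality or stability for the solutions constructed here.
\end{remark}

Theorems \ref{exist} and \ref{nonunique} are proved by convex integration, in the subsolution framework of C. De Lellis and L. Sz\'ekelyhidi \cite{DS}. The method was brought to the Navier-Stokes equations by T. Buckmaster and V. Vicol \cite{BV}. The closest earlier works are those of X. Luo \cite{Luo}, who found nonzero stationary solutions in $L^2(\mathbb T^n)$ for $n\geq4$, and X. Zhao \cite{Zh}, who found compactly supported ones in $L^2(\RR^3)$ by means of logarithmic Mikado flows. Their theorems concern $F=0$ and state no scale-invariant bound, although Zhao's tubes may well offer another route to the Morrey statements when $n=3$. Singular stationary solutions in Besov spaces of negative order are constructed in \cite{CH, Fu}. In the opposite direction, unforced stationary solutions of mean zero vanish if they lie in $L^2\cap B^{-1}_{\infty,1}(\mathbb T^n)$ \cite{CH} or in $L^2(\mathbb T^2)$ \cite{Two}.

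In \cite{BV, Luo, Zh} the building blocks are nearly inviscid and viscosity is an error term. Ours are Stokes flows with a small Reynolds number $\eta$. Part of a stress spread over a ball of radius $\ell$ is gathered, with no increase of its mass, into a core of radius $r\sim\ell^{n/(n-2)}$. The self-interaction of the Stokes flow that does this cancels a fraction of order $\eta$ of the stress. This gain pays for the energy of the flow locally, which leads to a Caccioppoli type inequality that controls both critical norms. The relation between $r$ and $\ell$ is the critical one of D. Cioranescu and F. Murat \cite{CM}. The slow accumulation of small gains resembles that in the singular solutions of $-\Delta u=u^{n/(n-2)}$ (see \cite{Pa}).

Section \ref{sec2} collects notation and known facts. The building blocks are constructed in Section \ref{sec3} and iterated in Section \ref{sec4}. Section \ref{sec5} proves Theorems \ref{exist} and \ref{nonunique} and Corollary \ref{cauchy}, and Section \ref{sec6} proves Theorem \ref{maximal}.

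\section{Preliminaries}\label{sec2}

We write $A\les B$ for $A\leq CB$. Unless we say otherwise, constants depend only on $n$. Let $\PP$ be the Helmholtz-Leray projection, let ${\bf I}_1$ be the Riesz kernel of order one, and put
$$T=\Delta^{-1}\PP\,\nabla\cdot.$$
This operator acts on matrix fields by convolution with a kernel homogeneous of degree $1-n$. Thus $|TG|\les{\bf I}_1*|G|$. Moreover $T(gI)=0$ for scalar $g$, the field $TG$ is divergence-free, and $\Delta TG-\nabla\cdot G$ is a gradient.

We use the following known results.

\begin{theorem}\label{known}
{\rm (i)} \cite{Ka, MV} The projection $\PP$ is bounded on $\MM$ and on $\VV$.

{\rm (ii)} \cite[Theorem 2.1]{MV} One has $\norm{{\bf I}_1*|g|}_{\VV}\les\Vert|g|^{1/2}\Vert_{\VV}^2$.

{\rm (iii)} \cite[Theorem 1.1]{PP} There is $\delta_0>0$ such that, if $\norm{V}_{\VV}<\delta_0$, then \eqref{NS} with $F=-\Delta V$ has a solution with $\norm{U}_{\VV}\les\norm{V}_{\VV}$.
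\end{theorem}

Solutions in $\MM$ satisfy the integral equation used in \cite{PP}.

\begin{lemma}\label{integral}
If $U,V\in\MM$ and $U$ solves \eqref{NS} with $F=-\Delta V$, then $U=T(U\otimes U)+\PP V$.
\end{lemma}

\begin{proof}
Splitting the convolution at $B_{2t}(y)$ shows that the average of ${\bf I}_1*|U|^2$ over $B_t(y)$ is $O(1/t)$. The same then holds for $|Z|$, where $Z=U-T(U\otimes U)-\PP V$. Since $\nabla\cdot Z=0$ and $\Delta Z$ is a gradient, $Z$ is biharmonic. The interior estimate on $B_t(y)$, with $t\to\infty$, gives $Z=0$.
\end{proof}

Let $\mathbb S$ be the space of symmetric $n\times n$ matrices with the Frobenius norm, and let $A^\circ$ be the trace-free part of $A$. We measure stresses, modulo pressure, by
$$N(A)={\rm tr}\,A-n\lambda_{\min}(A)=\sum_{i=1}^n\big(\lambda_i(A)-\lambda_{\min}(A)\big).$$
This function is subadditive and positively homogeneous, and
\begin{equation}\label{N1}
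N(A+tI)=N(A),\qquad |A^\circ|\leq N(A)\leq n|A|,\qquad N(e\otimes e)=|e|^2.
\end{equation}
In particular it is $n$-Lipschitz. If $\rho=\lambda_{\max}(A)-\lambda_{\min}(A)$ and $e$ is a unit eigenvector for $\lambda_{\max}(A)$, then
\begin{equation}\label{N2}
N(A-\rho\,e\otimes e)=N(A)-\rho,\qquad \rho\leq N(A)\leq(n-1)\rho.
\end{equation}

Finally, for a smooth $\mathbb S$-valued function $H$ set
$$\WW[H]=\Delta(\nabla\cdot H)-\nabla(\nabla\cdot\nabla\cdot H).$$
This local operator produces Stokes flows:
\begin{equation}\label{stokes}
\nabla\cdot\WW[H]=0,\qquad \Delta\WW[H]=\nabla\cdot(\Delta^2H)-\nabla\Delta(\nabla\cdot\nabla\cdot H).
\end{equation}

\section{Concentrating Stokes Flows}\label{sec3}

In this section we construct a compactly supported flow that reduces the mass of a constant stress $\rho E$, where $E=e\otimes e$ and $|e|=1$. By rotation we may take $e=e_1$.

Fix a radial $\phi\in C_0^\infty(B_1)$ with $\phi\geq0$ and $\int\phi=1$. Let $\Phi$ be the standard radial fundamental solution of $\Delta^2$. In every dimension its third derivatives are homogeneous of degree $1-n$. Hence
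$$v=\WW[(\Phi*\phi)E]$$
satisfies $|v(x)|\les(1+|x|)^{1-n}$, and $v\in L^2$ because $n\geq3$.

\begin{lemma}\label{profile}
There are $\beta>0$, $\eta_*\in(0,1]$ and $H\in C_0^\infty(\RR^n;\mathbb S)$ such that, for $0<\eta\leq\eta_*$, the fields
$$v_\eta=\eta v+\eta^2\WW[H],\qquad\sigma_\eta=\eta\phi E+\eta^2\Delta^2H$$
satisfy
$$\int_{\RR^n}N(\sigma_\eta-v_\eta\otimes v_\eta)\leq\eta-\tfrac12\beta\eta^2.$$
\end{lemma}

\begin{proof}
We have $\hat v(\xi)=-i\hat\phi(\xi)|\xi|^{-1}a(\xi/|\xi|)$, where $a(\theta)=\theta_1(e_1-\theta_1\theta)$. As $\hat\phi$ is radial, Plancherel's theorem shows that $\int v\otimes v$ is a positive multiple of the spherical mean $\langle a\otimes a\rangle$. This matrix is diagonal by parity. With $d_n=n(n+2)(n+4)$,
$$\langle a_1^2\rangle=\langle\theta_1^2-2\theta_1^4+\theta_1^6\rangle=\frac1n-\frac6{n(n+2)}+\frac{15}{d_n}=\frac{n^2-1}{d_n},$$
while $\langle a_j^2\rangle=\langle\theta_1^4\theta_j^2\rangle=3/d_n$ for $j\geq2$. Since $n^2-1>3$,
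$$\int v\otimes v=\beta E+\beta'I\qquad\text{with }\beta>0.$$

The function $J=v\otimes v-\phi\,(\beta E+\beta'I)$ is integrable and has integral zero. Bounded biharmonic functions are constant, so by the Hahn-Banach theorem $\Delta^2C_0^\infty$ is dense in $\{g\in L^1:\int g=0\}$. Choose $H$ with $\Vert\Delta^2H-J\Vert_{L^1}\leq\beta/(4n)$. Then
$$\sigma_\eta-v_\eta\otimes v_\eta=\eta(1-\beta\eta)\phi E-\eta^2\beta'\phi I+\eta^2(\Delta^2H-J)+O(\eta^3)\quad\text{in }L^1.$$
If $\beta\eta\leq1$, then \eqref{N1} bounds the integral in the statement by $\eta-\beta\eta^2+\frac14\beta\eta^2+C\eta^3$. It remains to take $\eta_*$ small.
\end{proof}

We next place this profile inside a ball. Fix a radial $\chi\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $0<r\leq1/4$ put $\phi_r=r^{-n}\phi(\cdot/r)$ and
$$g_r=\phi_r-\Delta^2\big(\chi\,(\Phi*\phi_r)\big).$$
Then $\int g_r=1$, and $g_r$ is supported in $B_1\setminus B_{1/2}$. On this annulus $\Phi*\phi_r$ is bounded in $C^4$ uniformly in $r$. So $\Lambda=\sup_r\norm{g_r}_{L^\infty}$ is finite.

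Given a ball $B=B_\ell(x_0)$ and numbers $\rho>0$ and $0<\eta\leq\eta_*$, define the \emph{mass} $m$ and the \emph{core radius} $r$ by
\begin{equation}\label{mr}
m=\rho\ell^n/\Lambda=\eta r^{n-2}.
\end{equation}
For fixed $\rho$ and $\eta$ we have $r/\ell\to0$ as $\ell\to0$. Define two majorants, both zero outside $B$, by
$$\omega(x)=\frac{m\,\one_B(x)}{(r+|x-x_0|)^{n-1}},\qquad
\mu(x)=\omega(x)\Big(\frac r{(r+|x-x_0|)^2}+\frac1\ell\Big).$$
If $r\leq\ell$, then \eqref{mr} and $n\geq3$ give
\begin{equation}\label{maj1}
\rho\one_B\les\frac\omega\ell\leq\mu,\qquad\omega^2\leq\eta\mu,\qquad\int\omega^2\les\eta m,\qquad\int\omega\les m\ell.
\end{equation}
Also,
\begin{equation}\label{maj2}
{\bf I}_1*\mu\les\omega\quad\text{in }B.
\end{equation}
Indeed, the potentials of $r(r+|x|)^{-n-1}$ and $(r+|x|)^{1-n}$ are at most constant multiples of $(r+|x|)^{1-n}$ and $(r+|x|)^{2-n}$ respectively, and $r+|x-x_0|\leq2\ell$ in $B$.

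\begin{lemma}\label{block}
There is $r_*\in(0,1/4]$ with the following property. If $r\leq r_*\ell$, there are a divergence-free $w\in C_0^\infty(B;\RR^n)$ and $\sigma\in C_0^\infty(B;\mathbb S)$ such that $\Delta w-\nabla\cdot\sigma$ is a gradient, $|w|\les\omega$, $|\sigma|\les\mu$, and
\begin{equation}\label{gain}
\int_BN(\rho E+\sigma-w\otimes w)\leq\rho|B|-\tfrac14\beta\eta m.
\end{equation}
\end{lemma}

\begin{proof}
Under a dilation by $\ell$, the quantities $w,\omega$ scale like $\ell^{-1}$, the quantities $\rho,\sigma,\mu$ like $\ell^{-2}$, and $m$ like $\ell^{n-2}$. So we may assume $B=B_1(0)$, and then $\rho=\Lambda m$. Take $r_*$ so small that $H(\cdot/r)$ is supported in $B_{1/2}$, and set
$$\widetilde H=m\chi\,(\Phi*\phi_r)E+\eta^2r^2H(\cdot/r),\qquad w=\WW[\widetilde H],\qquad\sigma=\Delta^2\widetilde H.$$
The differential constraints follow from \eqref{stokes}. Write $\tilde v=r^{-1}v_\eta(\cdot/r)$ and $\tilde\sigma=r^{-2}\sigma_\eta(\cdot/r)$. By \eqref{mr},
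$$\sigma=\tilde\sigma-mg_rE,\qquad w=\tilde v\ \text{ in }B_{1/2},\qquad|w|+|\tilde v|\les m\ \text{ in }B_1\setminus B_{1/2}.$$
This gives the pointwise bounds. Now decompose
$$\rho E+\sigma-w\otimes w=(\rho-mg_r)E+(\tilde\sigma-\tilde v\otimes\tilde v)+(\tilde v\otimes\tilde v-w\otimes w).$$
The coefficient $\rho-mg_r$ is non-negative, and its integral over $B$ is $\rho|B|-m$. By subadditivity and Lemma \ref{profile}, the left side of \eqref{gain} is at most
$$(\rho|B|-m)+\big(m-\tfrac12\beta\eta m\big)+Cm^2.$$
Since $m^2=r^{n-2}\eta m$, it suffices to decrease $r_*$.
\end{proof}

\section{Subsolutions and a Caccioppoli Type Inequality}\label{sec4}

Fix a force $F$. A \emph{subsolution} is a pair $(U,S)$, with $U\in L^2_{\rm loc}$ divergence-free and $S\in L^1_{\rm loc}(\RR^n;\mathbb S)$, such that
$$-\Delta U+\nabla\cdot(U\otimes U+S)-F\quad\text{is a gradient.}$$
If $w,\sigma$ are as in Lemma \ref{block}, then $(U+w,S')$ is again a subsolution, where
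\begin{equation}\label{update}
S'=S+\sigma-w\otimes w-U\otimes w-w\otimes U.
\end{equation}
The goal of this section is the following result.

\begin{proposition}\label{main}
Let $(U_0,S_0)$ be a subsolution, let $D\subset\RR^n$ be an open set outside which $S_0=0$, and let $0<\eta\leq\eta_*$. There are a solution $U$ of \eqref{NS} and a non-negative $\Omega\in L^2_{\rm loc}$, vanishing outside $D$, such that $|U-U_0|\les\Omega$ and
\begin{equation}\label{cacc}
\int\psi\,\Omega^2\les\int\psi\,\big(|S_0|+\eta|U_0|^2\big)+\int\Omega\,|\nabla\psi|
\end{equation}
for all non-negative $\psi\in C_0^\infty$. Moreover,
\begin{equation}\label{weak}
\sup_{y}\,t^{1-n}\int_{B_t(y)}\Omega\les\eta\qquad\text{for all }t>0,
\end{equation}
and the left side of \eqref{weak} tends to zero as $t\to0$.
\end{proposition}

We first examine the effect of a single block.

\begin{lemma}\label{step}
There are constants $c,\kappa>0$ with the following property. Let $(U,S)$ be a subsolution and let $0<\eta\leq\eta_*$. Suppose that $U-U_0$ and a function $\Omega\geq0$ are bounded. Let $x_0$ be a Lebesgue point of $S$ and $U_0$ with $N(S(x_0))>0$, and take $\rho,e$ as in \eqref{N2} for $A=S(x_0)$. Then for all sufficiently small $\ell$, the block in $B=B_\ell(x_0)$ and the stress \eqref{update} satisfy
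\begin{equation}\label{decay}
\int_BN(S')\leq(1-c\eta)\int_BN(S).
\end{equation}
Furthermore, with $\Omega'=\Omega+\omega$ and $\Sigma=\{\Omega'\leq\eta|U_0|\}$,
\begin{equation}\label{local}
\begin{split}
\int_B\psi\,\big(N(S')+\kappa\Omega'^2\big)\leq{}&\int_B\psi\,\big(N(S)+\kappa\Omega^2\big)\\
&+C\int\omega|\nabla\psi|+C\int\psi\,|U_0|\,\omega\one_\Sigma
\end{split}
\end{equation}
for all non-negative $\psi\in C_0^\infty(\RR^n)$.
\end{lemma}

\begin{proof}
Let $L$ be a bound for $|U-U_0|$ and $\Omega$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\ell\to0$ with all other data fixed. Recall that $m$ is a fixed multiple of $\ell^n$. Put
$$d=N(S-\rho E)-N(S)+\rho,\qquad h_0=d+N(\rho E+\sigma-w\otimes w)-\rho.$$
By subadditivity,
\begin{equation}\label{point}
N(S')\leq N(S)+h_0+C_1(|U_0|+L)\,\omega\quad\text{in }B.
\end{equation}
The Lipschitz bound for $N$ and \eqref{N2} give both $|d|\les\rho$ and $|d|\les|S-S(x_0)|$. Hence Lemma \ref{block} and \eqref{maj1} yield
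\begin{equation}\label{h0}
|h_0|\les\mu\ \text{ in }B,\qquad\int_Bh_0\leq-\tfrac14\beta\eta m+o(\ell^n).
\end{equation}
The averages of $|U_0|$ over small balls centered at $x_0$ are bounded, and $\omega\leq m|x-x_0|^{1-n}$. Summing over dyadic annuli, we find
\begin{equation}\label{cross}
\int_B(|U_0|+L)\,\omega=O(m\ell)=o(\ell^n).
\end{equation}
Also $\int_BN(S)=N(S(x_0))|B|+o(\ell^n)\leq Cm$ for small $\ell$, by \eqref{N2}. Now \eqref{decay} follows from \eqref{point}--\eqref{cross}.

To prove \eqref{local}, let $0<\kappa\leq1$ and
$$h=h_0+\kappa\omega^2+(C_1+2)L\omega+C_1|U_0|\,\omega\one_{B\setminus\Sigma}.$$
By \eqref{point} we have, in $B$,
\begin{equation}\label{point2}
N(S')+\kappa\Omega'^2\leq N(S)+\kappa\Omega^2+h+C_1|U_0|\,\omega\one_\Sigma.
\end{equation}
Take $\ell$ so small that $\ell L\leq\eta$. Then $L\omega\leq\eta\mu$, and outside $\Sigma$ we have
$$|U_0|\,\omega\leq\eta^{-1}(L\omega+\omega^2)\leq2\mu.$$
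Thus $|h|\les\mu$, with a constant independent of $L$ and $\eta$. By \eqref{maj1}, \eqref{h0} and \eqref{cross},
$$\int_Bh\leq-\big(\tfrac14\beta-C\kappa\big)\eta m+o(\ell^n).$$
Fix $\kappa=\kappa(n)$ with $C\kappa\leq\beta/8$. Then $\int_Bh\leq0$ for small $\ell$.

Let $\psi_B\geq0$ be the mean of $\psi$ over $B$. It is classical that $|\psi-\psi_B|\les{\bf I}_1*(|\nabla\psi|\one_B)$ in $B$ (see \cite[Lemma 7.16]{GT}). By Fubini's theorem and \eqref{maj2},
$$\int_Bh\psi\leq\int_Bh\,(\psi-\psi_B)\leq C\int_B({\bf I}_1*\mu)\,|\nabla\psi|\leq C\int\omega|\nabla\psi|.$$
Multiplying \eqref{point2} by $\psi$ and integrating gives \eqref{local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $Q_1,Q_2,\dots$ be the open unit cubes of the integer lattice. Put $D_j=D\cap Q_j$, $\eta_k=\eta/k$ and $\Omega_0=0$.

\emph{Step 1: the iteration.} Suppose that we have a subsolution $(U_{k-1},S_{k-1})$ and a function $\Omega_{k-1}\geq0$, with $U_{k-1}-U_0$ and $\Omega_{k-1}$ bounded. Fix $j\leq k$. Consider the balls with closure in $D_j$ for which the conclusions of Lemma \ref{step} hold with these data and with $\eta_k$ in place of $\eta$, and which also satisfy:
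\begin{itemize}
\item[(a)] $m\ell\leq k^{-1}2^{-k}\eta_k\ell^n$;
\item[(b)] the core radius is at most half of every core radius used at an earlier stage.
\end{itemize}
Almost every point of $D_j$ at which $N(S_{k-1})>0$ is the center of arbitrarily small balls of this kind. By Vitali's covering theorem, finitely many disjoint ones carry at least half of $\int_{D_j}N(S_{k-1})$. Select such a family for each $j\leq k$.

Let $w_k$ and $\omega_k$ be the sums of the fields $w$ and of the majorants $\omega$ over the selected balls. Put $U_k=U_{k-1}+w_k$ and $\Omega_k=\Omega_{k-1}+\omega_k$. Define $S_k$ by \eqref{update} in each ball, and $S_k=S_{k-1}$ elsewhere. Then $(U_k,S_k)$ is a subsolution, $|w_k|\les\omega_k$, and $S_k=0$ outside $D$. By \eqref{decay},
$$\int_{D_j}N(S_k)\leq\big(1-\tfrac12c\eta_k\big)\int_{D_j}N(S_{k-1}),\qquad k\geq j.$$
Since $\sum\eta_k=\infty$, it follows from \eqref{N1} that
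\begin{equation}\label{tozero}
S_k^\circ\to0\quad\text{in }L^1_{\rm loc}.
\end{equation}

\emph{Step 2: proof of \eqref{weak}.} Let $\Omega=\sum_k\omega_k$. Fix $B_t(y)$, and consider the balls of stage $k$ that meet it.

Those with $\ell\leq t$ lie in $B_{3t}(y)$ and in $Q_1\cup\dots\cup Q_k$. Their total volume is therefore at most $Ck\min\{t^n,1\}\leq Ckt^{n-1}$. By \eqref{maj1} and (a), they contribute at most $C2^{-k}\eta_kt^{n-1}$ to $\int_{B_t(y)}\omega_k$.

Each of those with $\ell>t$ contains a ball of radius $t$ lying in $B_{3t}(y)$, so there are at most $3^n$ of them. By \eqref{mr}, each contributes at most
$$C\min\{mt,\ mr^{1-n}t^n\}\leq C\eta_kt^{n-1}\min\{r/t,\ t/r\}.$$
Let $a_k(t)$ be the maximum of $\min\{r/t,t/r\}$ over the core radii of stage $k$, or zero if there are none. We have shown that
$$t^{1-n}\int_{B_t(y)}\omega_k\les\eta_k\big(2^{-k}+a_k(t)\big).$$
By (b), $\sum_ka_k(t)\leq4$. Hence, for every $k\geq0$,
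$$t^{1-n}\int_{B_t(y)}(\Omega-\Omega_k)\les\eta_{k+1}.$$
The case $k=0$ is \eqref{weak}. Each $\Omega_k$ is bounded and $\eta_k\to0$, so the assertion about $t\to0$ follows too.

\emph{Step 3: proof of \eqref{cacc}.} As $\Omega_k$ is the $k$-th partial sum of the non-negative functions $\omega_k$, and $\eta_k\leq\eta$, we have pointwise
$$\sum_k\omega_k\one_{\{\Omega_k\leq\eta_k|U_0|\}}\leq\eta|U_0|.$$
Summing \eqref{local} over all balls of the first $k$ stages therefore gives
$$\kappa\int\psi\,\Omega_k^2\leq\int\psi\,N(S_0)+C\int\Omega|\nabla\psi|+C\eta\int\psi\,|U_0|^2.$$
The right side is finite by Step 2. Monotone convergence shows that $\Omega\in L^2_{\rm loc}$ and that \eqref{cacc} holds.

\emph{Step 4: the limit.} Since $\sum|w_k|\les\Omega$, the fields $U_k$ converge in $L^2_{\rm loc}$ to a divergence-free $U$ with $|U-U_0|\les\Omega$. For every divergence-free $\zeta\in C_0^\infty$,
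$$-\int U_k\cdot\Delta\zeta-\int(U_k\otimes U_k+S_k^\circ):\nabla\zeta=\langle F,\zeta\rangle.$$
By \eqref{tozero} we can pass to the limit. De Rham's theorem provides the pressure, so $U$ solves \eqref{NS}.
\end{proof}

\section{Existence and Non-uniqueness of Stationary Solutions}\label{sec5}

Proposition \ref{main} controls both critical norms. Taking in \eqref{cacc} a cutoff between $B_t(y)$ and $B_{2t}(y)$, we get
\begin{equation}\label{balls}
t^{2-n}\int_{B_t(y)}\Omega^2\les t^{2-n}\int_{B_{2t}(y)}\big(|S_0|+\eta|U_0|^2\big)+t^{1-n}\int_{B_{2t}(y)}\Omega.
\end{equation}
Together with \eqref{weak} this gives
\begin{equation}\label{estM}
\norm{U-U_0}_{\MM}^2\les\Vert|S_0|^{1/2}\Vert_{\MM}^2+\eta\norm{U_0}_{\MM}^2+\eta.
\end{equation}
Taking instead $\psi=\varphi^2$, and absorbing the last term of \eqref{cacc} by Young's inequality, we get
$$\int\varphi^2\Omega^2\les\int\varphi^2\big(|S_0|+\eta|U_0|^2\big)+\int|\nabla\varphi|^2.$$
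Therefore
\begin{equation}\label{estV}
\norm{U-U_0}_{\VV}^2\les\Vert|S_0|^{1/2}\Vert_{\VV}^2+\eta\norm{U_0}_{\VV}^2+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{exist}]
If $U\in X$ is a solution, then \eqref{force} holds with $V=U$, $G=U\otimes U$ and $q=P$.

Conversely, assume \eqref{force} and let $\delta=\norm{V}_X+\Vert|G|^{1/2}\Vert_X$. If $\delta=0$, take $U=0$. Otherwise put
$$U_0=\PP V,\qquad S_0=G-U_0\otimes U_0.$$
This is a subsolution, and $\norm{U_0}_X+\Vert|S_0|^{1/2}\Vert_X\les\delta$ by Theorem \ref{known}(i). Apply Proposition \ref{main} with $D=\RR^n$ and $\eta=\min\{\eta_*,\delta^2\}$.

If $X=\MM$, then \eqref{estM} gives $\norm{U}_X\les\delta$, as required. If $X=\VV$, then \eqref{estV} gives $\norm{U}_X\les\delta+1$, which suffices unless $\delta$ is smaller than a dimensional constant. In that remaining case we note that $F$ differs by a gradient from $-\Delta(\PP V-TG)$, and that
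$$\norm{\PP V-TG}_{\VV}\les\delta+\delta^2$$
by Theorem \ref{known}(i) and (ii). Part (iii) of that theorem then provides the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}]
Fix a nonzero divergence-free $z\in C_0^\infty(D)$. For $0<\tau<1$ the pair
$$U_0=U+\tau z,\qquad S_0=\tau\big(\nabla z+(\nabla z)^T-U\otimes z-z\otimes U\big)-\tau^2z\otimes z$$
is a subsolution, and $|S_0|\leq C(z)\,\tau(1+|U|^2)\one_D$. So $\norm{\tau z}_X$ and $\Vert|S_0|^{1/2}\Vert_X$ tend to zero with $\tau$, for $X=\MM$, and also for $X=\VV$ if $U\in\VV$.

Let $\widetilde U$ be the solution given by Proposition \ref{main}. It equals $U$ outside $D$. If we choose first $\tau$ and then $\eta$ small, the norm bounds follow from \eqref{estM} and \eqref{estV}. By \eqref{weak} we may also require that $\Vert\widetilde U-U_0\Vert_{L^1(D)}<\tau\norm{z}_{L^1}$, and then $\widetilde U\neq U$.

If $U=0$, then $U_0$ and $S_0$ are bounded. By \eqref{balls} and the last assertion of Proposition \ref{main},
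$$\sup_y\,t^{2-n}\int_{B_t(y)}|\widetilde U|^2\to0\quad\text{as }t\to0.$$
The mollifications of $\widetilde U$ obey the same bound on small balls, and they converge in $L^2$. Hence they converge in $\MM$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cauchy}]
Let $u_0$ be the field $\widetilde U$ of Theorem \ref{nonunique} for $U=0$ and $F=0$, with small norm. By Lemma \ref{integral}, $u_0=T(u_0\otimes u_0)$. Therefore
$$e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\PP\nabla\cdot(u_0\otimes u_0)\,ds=e^{t\Delta}u_0-(e^{t\Delta}-1)u_0=u_0,$$
so $u(t)\equiv u_0$ is a mild solution.

On the other hand, for small divergence-free data in the closure of $C_0^\infty$ in $\MM$, Kato's iteration (see \cite{Ka, LR}) gives a mild solution $u\in C([0,\infty);\MM)$ with
$$\norm{u(t)}_{\MM}+t^{1/2}\norm{u(t)}_{L^\infty}\les\norm{u_0}_{\MM}.$$
This solution tends to zero uniformly as $t\to\infty$, so it differs from the first.
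\end{proof}

\section{Maximality of the Multiplier Space}\label{sec6}

We now prove Theorem \ref{maximal}. We test (L) on oscillating fields, an idea familiar from ill-posedness results such as \cite{BP}. We then obtain the multiplier inequality from a Riccati equation, as in \cite{HMV, KV}.

\begin{lemma}\label{oscillate}
Let $Y$ be a solid critical space with property {\rm (L)}. There is a constant $C_Y$ such that
$$\Vert\nabla\Delta^{-1}g\Vert_Y\leq C_Y\Vert|g|^{1/2}\Vert_Y^2$$
for all compactly supported $g$ with $|g|^{1/2}\in Y$.
\end{lemma}

\begin{proof}
By scaling, $\norm{\one_{B_R}}_Y=R\norm{\one_{B_1}}_Y$. Hence $(1+|x|)^{-3/2}\in Y$. Suppose that $G_\lambda$ are uniformly bounded, are supported in a fixed ball, and tend weakly to zero. Then $TG_\lambda\to0$ locally uniformly, and $|TG_\lambda|\leq C(1+|x|)^{1-n}$. Thus $(1+|x|)^{3/2}TG_\lambda\to0$ uniformly, and
\begin{equation}\label{compact}
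\norm{TG_\lambda}_Y\to0.
\end{equation}

Let $f\in C_0^\infty$ with $\norm{f}_Y=\delta/(2n)$. Let $e_1,\dots,e_n$ be any orthonormal basis, and write $e_{n+1}=e_1$. With $b_j=\lambda^{-1}f\sin(\lambda e_{j+1}\cdot x)$, the fields
$$z_j=(e_{j+1}\cdot\nabla b_j)e_j-(e_j\cdot\nabla b_j)e_{j+1}=f\cos(\lambda e_{j+1}\cdot x)\,e_j+O(\lambda^{-1})$$
are divergence-free and supported in ${\rm supp}\,f$. As $\lambda\to\infty$,
$$z_j\rightharpoonup0,\qquad z_j\otimes z_k\rightharpoonup\tfrac12\delta_{jk}f^2e_j\otimes e_j.$$
Put $Z=T(f^2e_1\otimes e_1)$. Both $Z$ and $T(Z\otimes Z)$ are $O((1+|x|)^{1-n})$, so they belong to $Y$. For $\tau>0$ set
$$U=\sum_jz_j,\qquad U'=U+\tau(z_1+Z).$$
These fields solve \eqref{NS} with forces $-\Delta V$ and $-\Delta V'$, where $V=U-T(U\otimes U)$ and $V'=U'-T(U'\otimes U')$. We have
$$U\otimes U\rightharpoonup\tfrac12f^2I,\qquad
U'\otimes U'-\tau^2Z\otimes Z\rightharpoonup\tfrac12f^2I+\big(\tau+\tfrac12\tau^2\big)f^2e_1\otimes e_1.$$
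Since $T(f^2I)=0$, it follows from \eqref{compact} that, in $Y$,
$$V=U+o(1),\qquad V'=U+\tau z_1-\tau^2\big(\tfrac12Z+T(Z\otimes Z)\big)+o(1).$$
For small $\tau$ and large $\lambda$, all four fields have norm at most $\delta$. Property (L) and the limit $\lambda\to\infty$ give
$$\tau\big(\norm{Z}_Y-\norm{f}_Y\big)\leq K\tau\norm{f}_Y+O(\tau^2).$$
Hence $\norm{Z}_Y\leq(K+1)\norm{f}_Y$. By homogeneity, for all $f\in C_0^\infty$ and all unit vectors $e$,
\begin{equation}\label{square}
\Vert T(f^2e\otimes e)\Vert_Y\leq2n\delta^{-1}(K+1)\norm{f}_Y^2.
\end{equation}

By translation invariance and \eqref{fatou}, mollification does not increase the norm of $Y$. Also, $T$ is continuous from $L^1$ to $L^1_{\rm loc}$. So a second use of \eqref{fatou} extends \eqref{square} to all compactly supported $f\in Y$. Splitting $g$ into its positive and negative parts and diagonalizing $A\in\mathbb S$, we obtain
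$$\norm{T(gA)}_Y\leq C|A|\,\Vert|g|^{1/2}\Vert_Y^2,$$
with $C$ depending on $n$, $\delta$ and $K$. The lemma now follows from the identity
$$\sum_je_j\cdot T\big(g\,(e_j\otimes e_k+e_k\otimes e_j)\big)=(n-1)\,\partial_k\Delta^{-1}g,$$
which holds because the symbol of $\PP$ has trace $n-1$ and annihilates $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
In any solid space, the inequality $|ab|^{1/2}\leq\frac12(s|a|+|b|/s)$, $s>0$, gives
\begin{equation}\label{holder}
\Vert|ab|^{1/2}\Vert^2\leq\norm{a}\norm{b}.
\end{equation}
If $U,U',V,V'$ are as in (L) with $Y=\VV$, then Lemma \ref{integral}, Theorem \ref{known} and \eqref{holder} yield
$$\norm{U-U'}_{\VV}\les\delta\norm{U-U'}_{\VV}+\norm{V-V'}_{\VV}.$$
So $\VV$ has property (L) for small $\delta$.

Now let $Y$ be a solid critical space with property (L), and let $B$ be a ball. By Lemma \ref{oscillate} and \eqref{holder}, the bilinear map
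$$(a,b)\mapsto\nabla\Delta^{-1}(\one_B\,a\cdot b)$$
is bounded on vector fields in $Y$, with norm at most $C_Y$. If $\norm{f}_Y\leq1/(4C_Y)$, the contraction principle gives $\Gamma\in Y$ with
$$\Gamma=\nabla\Delta^{-1}\big(\one_B(|\Gamma|^2+f^2)\big).$$
Thus $\nabla\cdot\Gamma=|\Gamma|^2+f^2$ in $B$. For $\varphi\in C_0^\infty(B)$ we get
$$\int\varphi^2f^2=-2\int\varphi\,\Gamma\cdot\nabla\varphi-\int\varphi^2|\Gamma|^2\leq\int|\nabla\varphi|^2.$$
Since $B$ is arbitrary, $\norm{f}_{\VV}\leq1$. By homogeneity, $\norm{f}_{\VV}\leq4C_Y\norm{f}_Y$ for all $f\in Y$.
\end{proof}

\end{document}
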